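\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathrm{tr}}

\title{On the rooted forests of products with a complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernardi showed that, in a random rooted forest of $G\times K_2$ with prescribed projection on $G$, the edges lying in the copies of $K_2$ are oriented independently. He conjectured an analogue for $G\times K_p$. We prove this conjecture by a polynomial-time bijection, which applies more generally to complete graphs of different sizes linked by arbitrary maps. This gives a Pr\"ufer-type code for the rooted forests of any Cartesian product of complete graphs. We then determine how far the independence extends. We characterize all the statistics of the subforests in the copies of $K_p$ which are independent for every $G$. In particular these subforests, which are dependent as labeled forests, are independent up to isomorphism. We also find all the digraphs which can replace $K_p$ in the conjecture; the only connected undirected ones are the complete graphs.
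\end{abstract}

\maketitle

\section{Introduction}
Let $K_p$ be the complete graph on $[p]=\{1,\ldots,p\}$, and consider the Cartesian product $K_{p_1}\times\cdots\times K_{p_n}$. Orient the edges of a rooted spanning forest toward the roots, and say that an edge has \emph{direction} $i$ and \emph{spin} $j$ if it changes the $i$th coordinate to $j$. Summing over all rooted spanning forests gives
\begin{equation}\label{eq:hamming}
\sum_F t^{\#\text{trees}}\prod_{e\in F}x_{\mathrm{dir}(e),\mathrm{spin}(e)}=\prod_{v\in[p_1]\times\cdots\times[p_n]}\Big(t+\sum_{i:\,v_i\neq1}(x_{i,1}+\cdots+x_{i,p_i})\Big).
\end{equation}
Bernardi~\cite{B} derived this identity from the matrix-tree theorem, extending work of Martin and Reiner~\cite{MR}. For the hypercube, where $p_1=\cdots=p_n=2$, he also gave two combinatorial proofs (see~\cite{T} for the $3$-cube and~\cite{BC} for another derivation).

The first of these proofs rests on an independence property. Let $G$ be a digraph and let $F$ be a rooted forest of $G\times K_p$. The arcs of $F$ in the copy of $K_p$ above a vertex $u$ of $G$ form the \emph{vertical forest} $F_u$, and the multiset of their spins is the \emph{multispin} of $F$ at $u$. The \emph{projection} of $F$ records the number of arcs of $F$ above each arc and each vertex of $G$. Take $F$ uniformly at random with a given projection. The main theorem of~\cite{B} states that for $p=2$ the multispins are independent, and that the same holds in the strong product $G\boxtimes K_2$. It is conjectured in~\cite[Section 5]{B} that the multispins in $G\times K_p$ are independent for every $p$. It is also observed there that the vertical forests themselves are dependent for $K_3\times K_3$. We are not aware of an earlier proof of the conjecture for any $p\geq3$.

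In Section~\ref{sec:bij}, we prove the conjecture and identify the law of the multispins: they behave as if all the spins were independent and uniform. The result holds whenever complete graphs, of any sizes, are linked by arbitrary maps along the arcs of $G$. The proof is a bijection computable in polynomial time, and it yields a bijective proof of~\eqref{eq:hamming}. The closest earlier arguments are the induction in~\cite{B} and a recent induction of Ju, Ni, Wang and Xiao~\cite{JNWX}. These authors use determinantal forms of two reductions (contracting over a loop and eliminating a vertex) to prove a positivity conjecture on covering graphs stated in~\cite{C+}. We use their setting and the same two reductions. What we add is a bijective realization of the reductions, and a way of running them on two different graphs in parallel.

In Section~\ref{sec:stat}, we ask what else about the vertical forests is independent. We give a necessary and sufficient condition for an arbitrary statistic of the vertical forests to be independent for every $G$. It shows that the vertical forests are always independent \emph{up to isomorphism}. It also shows that for $p\geq4$ the isomorphism type and the multispin cannot be recorded together, so that there is no finest independent statistic. This section uses the matrix-tree theorem, which also gives a short non-bijective proof of the conjecture.

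In Section~\ref{sec:fibers}, we find all the digraphs $K$ such that the multispins in $G\times K$ are independent for every $G$. Section~\ref{sec:remarks} contains remarks on unrooted trees and line digraphs, and two questions.

\medskip
The following conventions are used throughout. Digraphs are finite and may have loops and multiple arcs. An undirected graph is viewed as a digraph with two opposite arcs for each edge. A \emph{rooted forest} of a digraph $D$ is a set of arcs with no directed cycle (loops count as cycles) and with at most one arc leaving each vertex. Its \emph{roots} are the vertices with no outgoing arc. For a rooted forest $E$, the map sending each vertex to the root of its tree is denoted by $\rho_E$.

Given weights $w_a$ on the arcs and $t_y$ on the vertices, the weight of a rooted forest is the product of the weights of its arcs and roots. The \emph{enumerator} $Z_D$ is the total weight of the rooted forests of $D$. The matrix-tree theorem~\cite{CK} states that
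\begin{equation}\label{eq:mtt}
Z_D=\det L_D,\qquad\text{where}\qquad L_D\,e_y=t_y e_y+\sum_{a=(y,y')}w_a(e_y-e_{y'}),
\end{equation}
the $e_y$ being basis vectors indexed by the vertices.

\section{Bijective approach for the independence of multispins}\label{sec:bij}
A \emph{fiber system} $\mS=(G,V,\phi)$ consists of a digraph $G=(U,A)$ called the \emph{base}, disjoint nonempty finite sets $V_u$ for $u\in U$ called the \emph{fibers}, and a map $\phi_a:V_u\to V_v$ for each arc $a=(u,v)$. These are the finite-fiber systems of~\cite{JNWX}, and are opfibrations in the sense of~\cite{BV}. The digraph $D(\mS)$ has vertex set $\bigcup_u V_u$, and has an \emph{$a$-arc} from $y$ to $\phi_a(y)$ for each $a=(u,v)\in A$ and $y\in V_u$. The digraph $H(\mS)$ is obtained from $D(\mS)$ by adding, for all $u$ and all distinct $y,y'\in V_u$, a \emph{vertical arc at $u$} from $y$ to $y'$. The \emph{spin} of this arc is $y'$. Vertical forests and multispins are defined as in the introduction.

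If $V_u=\{u\}\times[p]$ and $\phi_a(u,i)=(v,i)$, then $H(\mS)=G\times K_p$. If each arc of $G$ is instead replaced by $p$ parallel arcs carrying the $p$ cyclic shifts, then $H(\mS)=G\boxtimes K_p$.

A rooted forest of $H(\mS)$ has \emph{projection} $(\mm,\dd)$ if it has $m_a$ $a$-arcs for each $a\in A$ and $d_u$ vertical arcs at each $u\in U$. Let $\mF(\mm,\dd)$ be the set of these forests. Choose a point $b_u$ in each fiber $V_u$, and let $\mF^\circ(\mm,\dd)$ be the subset of forests in which, for all $u$, every vertical arc at $u$ has spin $b_u$.

\begin{thm}\label{thm:main}
For every fiber system $\mS$ and every $(\mm,\dd)$ there is a bijection
$$\Phi:\mF(\mm,\dd)\longrightarrow\mF^\circ(\mm,\dd)\times\prod_{u\in U}V_u^{\,d_u},\qquad F\longmapsto\big(F^\circ,(\omega_u)_{u\in U}\big),$$
such that the multispin of $F$ at $u$ is the multiset of letters of the word $\omega_u$. Both $\Phi$ and $\Phi^{-1}$ can be computed in time polynomial in the size of $H(\mS)$.

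Consequently, the multispins of a uniformly random forest with projection $(\mm,\dd)$ are independent, and the multispin at $u$ is distributed as the multiset of $d_u$ independent uniform elements of $V_u$.
\end{thm}

The case $G\times K_p$ is Bernardi's conjecture, and the case $G\boxtimes K_2$ is~\cite[Theorem 1]{B}. We give two enumerative consequences before turning to the proof. From now on, $a$-arcs have weight $w_a$ and the vertices of $V_u$ have weight $t_u$. We write $Z_G(\bt)$ for the enumerator of the base with these weights.

\begin{cor}\label{cor:GF}
Give weight $x_{u,j}$ to the vertical arcs of $G\times K_p$ at $u$ with spin $(u,j)$, and let $s_u=x_{u,1}+\cdots+x_{u,p}$. Then $Z_{G\times K_p}=Z_G(\bt)\,Z_G(\bt+\bs)^{p-1}$.
\end{cor}

\begin{proof}
Take $b_u=(u,1)$. By Theorem~\ref{thm:main}, we may count only the forests whose vertical arcs end in the layer $U\times\{1\}$, giving weight $s_u$ to those at $u$. Such arcs create no cycle. We therefore choose a rooted forest of $G$ in each of the $p$ layers, and each root outside the first layer either remains a root or receives a vertical arc.
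\end{proof}

Call \emph{code} a function assigning to each $v\in[p_1]\times\cdots\times[p_n]$ either the symbol $*$ or a pair $(i,j)$ with $v_i\neq1$ and $j\in[p_i]$. The right-hand side of~\eqref{eq:hamming} is the generating function of codes.

\begin{cor}\label{cor:code}
There is a bijection between the rooted forests of $K_{p_1}\times\cdots\times K_{p_n}$ and the codes, under which the number of arcs of direction $i$ and spin $j$ is the number of occurrences of $(i,j)$. It is computable in both directions in time polynomial in the size of the graph.
\end{cor}

\begin{proof}
Let $K_p^\circ$ be the digraph on $[p]$ with $p$ parallel arcs from each $i\neq1$ to $1$, and declare the spins of these parallel arcs to be $1,\ldots,p$. Write the letters of $\omega_u$ on the vertical arcs of $F^\circ$ at $u$, in the order of their origins. Then $\Phi$ becomes a bijection between the rooted forests of $G\times K_p$ and of $G\times K_p^\circ$. It preserves the number of $a$-arcs for each $a$, and the number of vertical arcs of each spin. Applying this to the $n$ factors in turn, we arrive at $K_{p_1}^\circ\times\cdots\times K_{p_n}^\circ$. This digraph is acyclic, so its rooted forests are arbitrary choices of at most one outgoing arc at each vertex. These choices are the codes.
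\end{proof}

We deduce Theorem~\ref{thm:main} from the fact that the value of a constant map has no influence on the number of forests.

\begin{prop}\label{prop:reset}
Let $\mS=(G,V,\phi)$ and $\mS'=(G,V,\phi')$ be fiber systems such that, for each arc $a$, the maps $\phi_a$ and $\phi'_a$ are either equal or both constant. Then there is a bijection between the rooted forests of $D(\mS)$ and of $D(\mS')$ which preserves the number of $a$-arcs for every $a$. It is computable in both directions in polynomial time.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Add to $G$ a loop $\ell_y$ at $u$ for each $u\in U$ and $y\in V_u$. Let $\mS_1$ and $\mS_2$ be the extensions of $\mS$ in which $\ell_y$ carries the constant map with value $y$ and $b_u$ respectively. Up to loops, $D(\mS_1)$ is $H(\mS)$, the $\ell_y$-arcs being the vertical arcs of spin $y$. A rooted forest of $D(\mS_2)$ is a rooted forest of $H(\mS)$ whose vertical arcs at $u$ all end at $b_u$, each such arc being labeled by an element $y\in V_u$. Apply Proposition~\ref{prop:reset} to $\mS_1$ and $\mS_2$, and read the labels at $u$ in a fixed order of the origins to get $\omega_u$.
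\end{proof}

The proof of Proposition~\ref{prop:reset} uses a bijective form of the classical star-mesh reduction (see~\cite[Section 4]{AGP} for a recent treatment of its effect on rooted trees). Let $D$ be a digraph with totally ordered vertices and a vertex $\infty$ without outgoing arcs. A \emph{tree} of $D$ is a rooted forest whose only root is $\infty$. Let $y\neq\infty$ be a vertex without loops, and let $O$ be the set of arcs leaving $y$. Form $D^y$ by deleting $y$ and adding a \emph{shortcut} $ef$ from $x$ to $x'$ for every pair of arcs $e=(x,y)$ and $f=(y,x')$. The \emph{content} of a tree, or of a tree together with a word on $O$, is the multiset of arcs of $D$ that it uses; a shortcut $ef$ counts as $e$ and $f$.

\begin{lemma}\label{lem:star}
Let $\mT_j$ be the set of trees of $D$ with $j$ arcs entering $y$, and let $\mT_j^y$ be the set of trees of $D^y$ with $j$ shortcuts. There are content-preserving bijections
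$$\mT_0\longrightarrow\mT_0^y\times O\qquad\text{and}\qquad\mT_j\times O^{j-1}\longrightarrow\mT_j^y\quad(j\geq1),$$
computable in both directions in polynomial time.
\end{lemma}

\begin{proof}
The first bijection deletes the leaf $y$ and records its outgoing arc. Now let $j\geq1$. Fix arcs $e_1,\ldots,e_j$ entering $y$, with origins $x_1<\cdots<x_j$, and a rooted forest $P$ of $D-y$ with roots $x_0=\infty,x_1,\ldots,x_j$. For $f\in O$, let $\kappa(f)$ be the index $i$ such that $f$ ends in the tree of $P$ rooted at $x_i$.

The set $P\cup\{e_1,\ldots,e_j,f\}$ is a tree of $D$ if and only if $\kappa(f)=0$. The set $P\cup\{e_1f_1,\ldots,e_jf_j\}$ is a tree of $D^y$ if and only if the arcs $(i,\kappa(f_i))$ form a tree $\tau$ on $\{0,\ldots,j\}$ rooted at $0$. Every element of $\mT_j$ or $\mT_j^y$ arises in this way exactly once.

Given such a tuple $(f_1,\ldots,f_j)$, repeatedly remove from $\tau$ its smallest leaf $i\neq0$ and write down $f_i$. This produces a rearrangement $g_1\cdots g_j$ of the tuple, in which $\kappa(g_1)\cdots\kappa(g_{j-1})$ is the Pr\"ufer code~\cite{P} of $\tau$ and $\kappa(g_j)=0$. Conversely, for any word $g_1\cdots g_j$ with $\kappa(g_j)=0$, Pr\"ufer decoding recovers $\tau$ and the order of removal, hence the tuple. The bijection matches $(P\cup\{e_1,\ldots,e_j,g_j\},\,g_1\cdots g_{j-1})$ with $P\cup\{e_1f_1,\ldots,e_jf_j\}$.
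\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reset}]
Call a fiber system \emph{pointed} if its base has a vertex $\infty$ with no outgoing arc and with a one-point fiber, also denoted by $\infty$. Let $\mT(\mS,\mm)$ be the set of trees of $D(\mS)$ with $m_a$ $a$-arcs for all $a$. Call two pointed systems \emph{compatible} if they have the same base and fibers, and $\phi_a=\phi'_a$ whenever the fiber at the origin of $a$ has at least two points. We shall construct a bijection
\begin{equation}\label{eq:claim}
\mT(\mS,\mm)\longrightarrow\mT(\mS',\mm)
\end{equation}
for all compatible $\mS,\mS'$ and all $\mm$.

This suffices. Indeed, starting from the systems of the proposition, add a vertex $\infty$ and an arc from each $u\in U$ to $\infty$, so that rooted forests become trees. Then subdivide each arc $a=(u,v)$ with $\phi_a\neq\phi'_a$ by a new vertex $z_a$ with a one-point fiber. The arc $(z_a,v)$ sends this point to the value of $\phi_a$ in the first system, and to the value of $\phi'_a$ in the second. A tree with $m_a$ $a$-arcs corresponds to a tree with $m_a$ arcs above $(u,z_a)$ and one arc above $(z_a,v)$. The two resulting systems are compatible.

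We construct~\eqref{eq:claim} by induction on the number of vertices of $D(\mS)$, making all choices according to fixed orders on the vertices. There is nothing to do if $\infty$ is the only vertex. Otherwise, delete the arcs of the base with $m_a=0$. Let $\mathrm{in}(u)$ and $\mathrm{out}(u)$ be the sums of the $m_a$ over the arcs entering and leaving $u$. Both sets in~\eqref{eq:claim} are empty unless $\mathrm{out}(u)=|V_u|$ for all $u\neq\infty$ and $\mathrm{in}(\infty)\geq1$. We assume these conditions, which give
\begin{equation}\label{eq:pigeon}
\sum_{u\neq\infty}\mathrm{in}(u)<\sum_{u\neq\infty}|V_u|.
\end{equation}

\smallskip\noindent\emph{Case 1: the base has a loop, at a vertex $u$.}
The loops at $u$ carry the same maps in both systems (if $|V_u|=1$ there is only one possible map). The arcs of a tree which lie above these loops form a nonempty rooted forest $E$ on $V_u$, and the candidates for $E$ are the same in both systems. Given $E$, define $\mS/E$ as follows: delete the loops at $u$, replace $V_u$ by the set of roots of $E$, restrict the maps leaving $u$ to this set, and compose the maps entering $u$ with $\rho_E$. Contracting $E$ identifies the trees of $D(\mS)$ having this forest $E$ with the trees of $D(\mS/E)$, and preserves the number of $a$-arcs for each remaining $a$. The systems $\mS/E$ and $\mS'/E$ are compatible and have fewer vertices. So we contract $E$, apply the induction hypothesis, and restore $E$.

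\smallskip\noindent\emph{Case 2: the base has no loop.}
By~\eqref{eq:pigeon} there is a vertex $u\neq\infty$ with $k:=\mathrm{in}(u)<|V_u|$. Let $O$ be the set of arcs of the base leaving $u$. Define $\mS^*$ by deleting $u$ and adding, for each arc $c$ entering $u$ and each $a\in O$, an arc $ca$ with map $\phi_a\circ\phi_c$. Define $\mS'^*$ likewise. These two systems are compatible. Indeed, if some arc $c$ enters $u$ then $|V_u|>k\geq1$, so $\phi_a=\phi'_a$ for all $a\in O$.

No arc joins two vertices of $V_u$. Hence $D(\mS^*)$ is obtained from $D(\mS)$ by applying the operation $D\mapsto D^y$ to each $y\in V_u$, and each of these operations leaves the arcs incident to the other vertices of $V_u$ unchanged. For every $y\in V_u$, identify the set of arcs leaving $y$ with $O$.

Let $T\in\mT(\mS,\mm)$, and let $j_y$ be the number of arcs of $T$ entering $y\in V_u$, so that $\sum_y j_y=k$. Start with an empty word $\omega$. First eliminate the vertices $y$ with $j_y=0$ by Lemma~\ref{lem:star}, each time appending the resulting letter to $\omega$. Then eliminate the other vertices $y$ of $V_u$, each time removing the last $j_y-1$ letters of $\omega$ and using them as the input word of the lemma. The length of $\omega$ first increases, and then decreases weakly to $\sum_y(1-j_y)=|V_u|-k>0$. So the required letters are always available. We end with a tree $T^*$ of $D(\mS^*)$ and a word $\omega\in O^{|V_u|-k}$.

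The numbers $j_y$ can be read from $T^*$, since the $ca$-arc leaving a vertex $x$ is a shortcut through $\phi_c(x)$. For fixed $(j_y)$, each step is a bijection. Thus $T\mapsto(T^*,\omega)$ is a bijection
\begin{equation}\label{eq:union}
\mT(\mS,\mm)\longrightarrow\bigsqcup_{(\mm^*,\omega)}\mT(\mS^*,\mm^*).
\end{equation}
Here the union is over the pairs $(\mm^*,\omega)$ with $\omega\in O^{|V_u|-k}$ which together use each arc $a$ of the base exactly $m_a$ times, an arc $ca$ counting as $c$ and $a$. This index set does not depend on the maps $\phi$. So we apply~\eqref{eq:union}, then the induction hypothesis for $\mS^*$ and $\mS'^*$, and then the inverse of~\eqref{eq:union} for $\mS'$.

\smallskip
On a given tree, each step makes a single recursive call, with fewer vertices. Once the unused arcs are deleted, the base has at most as many arcs as the tree. Hence the running time is polynomial. The inverse bijection is obtained by exchanging the roles of $\mS$ and $\mS'$.
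\end{proof}

\section{Matrix-tree approach for arbitrary statistics}\label{sec:stat}
We now determine which other features of the vertical forests are independent. For a nonempty finite set $V$, let $W(V)\subset\CC^V$ be the space of vectors $\sum_y c_ye_y$ with $\sum_y c_y=0$. A map $f:V\to V'$ induces a linear map $W(V)\to W(V')$ through $e_y\mapsto e_{f(y)}$, which we also denote by $f$.

For $0\leq r<|V|$, let $\mE_r(V)$ be the set of rooted forests with $r+1$ trees of the complete graph on $V$. If $E\in\mE_r(V)$, then $\rho_E$ acts on $W(V)$ as a projection of rank $r$. Its exterior power
$$N_E:=\Lambda^r\rho_E\in\End(\Lambda^rW(V))$$
is therefore a projection of rank one. The \emph{defect} of a nonempty set $\mA\subseteq\mE_r(V)$ is the traceless operator
$$\Delta_\mA=\frac1{|\mA|}\sum_{E\in\mA}N_E-\binom{|V|-1}{r}^{-1}\Id,$$
and $\mA$ is \emph{balanced} if $\Delta_\mA=0$.

The space $\Lambda^rW(V)$ is an irreducible representation of the symmetric group of $V$~\cite[Proposition 3.12]{FH}, and $\pi\Delta_\mA\pi^{-1}=\Delta_{\pi\mA}$ for every permutation $\pi$. By Schur's lemma, \emph{every set $\mA$ which is invariant under relabeling is balanced}. In particular $\mE_r(V)$ is balanced.

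Fix $p\geq2$, and write $W=W([p])$ and $\mE_r=\mE_r([p])$. A \emph{statistic} is any function $\sigma$ on the rooted forests of $K_p$. Its \emph{classes} are the nonempty sets of the form $\{E\in\mE_r:\sigma(E)=c\}$. It is \emph{symmetric} if the permutations of $[p]$ send classes to classes. It is \emph{free} if, for every digraph $G$ and every projection, the variables $\sigma(F_u)$, $u\in U$, are independent for a uniformly random rooted forest $F$ of $G\times K_p$ with that projection. Theorem~\ref{thm:main} shows that the multispin is free.

\begin{thm}\label{thm:stat}\leavevmode
\begin{enumerate}
\item[(a)] Let $\mS$ be a fiber system, let $F$ be a uniformly random rooted forest of $H(\mS)$ with projection $(\mm,\dd)$, and let $r_u=|V_u|-d_u-1$. If the sets $\mA_u\subseteq\mE_{r_u}(V_u)$ are balanced, then
$$\mathbb P(F_u\in\mA_u\text{ for all }u)=\prod_{u\in U}\frac{|\mA_u|}{|\mE_{r_u}(V_u)|}.$$
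\item[(b)] A statistic is free if and only if there are a basis $f_1,\ldots,f_{p-1}$ of $W$ and integers $\lambda_1,\ldots,\lambda_{p-1}$ with the following property. For every class $\mA\subseteq\mE_r$ and every $r$-subset $I\subseteq[p-1]$, the defect $\Delta_\mA$ sends $f_I:=\bigwedge_{i\in I}f_i$ into the span of the vectors $f_J$ with $|J|=r$ and $\sum_{j\in J}\lambda_j>\sum_{i\in I}\lambda_i$.
\item[(c)] A symmetric statistic is free if and only if all its classes are balanced.
\end{enumerate}
\end{thm}

Call \emph{shape} of a rooted forest its isomorphism type. The forests of a given shape form a balanced set, so part (a) gives the following.

\begin{cor}\label{cor:shape}
In any fiber system, the shapes of the vertical forests of a uniformly random rooted forest with projection $(\mm,\dd)$ are independent. The shape of $F_u$ is distributed as that of a uniformly random rooted forest with $d_u$ arcs of the complete graph on $V_u$.
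\end{cor}

Part (c) gives negative results as well.

\begin{cor}\label{cor:negative}
The statistic $\sigma(E)=E$ is free only for $p=2$. For $p\geq4$ the pair (shape, multispin) is not free, although each of its two coordinates is. In particular, for $p\geq4$ there is no free statistic which determines all the others.
\end{cor}

\begin{proof}
Both statistics are symmetric. If $\mA\subseteq\mE_r$ is balanced, then $\sum_{E\in\mA}N_E$ has rank $\binom{p-1}r$. For $p\geq3$ this fails when $\mA$ is a singleton in $\mE_1$.

Now let $p\geq4$, and consider the class $\mA\subseteq\mE_{p-3}$ of the paths with two arcs and multispin $\{1,2\}$. Its elements are $E_i=(i\to1\to2)$ and $E_i'=(i\to2\to1)$ for $3\leq i\leq p$. Since $\rho_{E_i}=\rho_{E_i}\circ\rho_{E_i'}$, the operator $N_{E_i}+N_{E_i'}=(N_{E_i}+\Id)N_{E_i'}$ has rank at most one. So $\sum_{E\in\mA}N_E$ has rank at most $p-2<\binom{p-1}{p-3}$, and $\mA$ is not balanced. The last assertion follows because any function of a free statistic is free.
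\end{proof}

Symmetry cannot be dropped from part (c). Let $p=3$, and let $\mA\subseteq\mE_1$ consist of the two one-arc forests $1\to2$ and $2\to3$. With $f_1=e_1-e_2$ and $f_2=e_2-e_3$ we find $\Delta_\mA f_1=f_2/2$ and $\Delta_\mA f_2=0$. The complement of $\mA$ in $\mE_1$ has defect $-\Delta_\mA/2$. By part (b) the indicator function of $\mA$ is free, although $\mA$ is not balanced.

\medskip
To prove Theorem~\ref{thm:stat}, we start from a known factorization (see~\cite{C+} for covering graphs and~\cite[Section 2]{JNWX} in general). For a fiber system $\mS$, the linear map sending $e_y$ to $e_u$ for $y\in V_u$ intertwines $L_{D(\mS)}$ with $L_G$. It is onto, and its kernel is $\mathbf W=\bigoplus_uW(V_u)$. By~\eqref{eq:mtt},
\begin{equation}\label{eq:factor}
Z_{D(\mS)}=\det L_G\cdot\det M_\mS,
\end{equation}
where $M_\mS$ is the restriction of $L_{D(\mS)}$ to $\mathbf W$. Explicitly,
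$$M_\mS\,\xi=t_u\xi+\sum_{a\text{ leaving }u}w_a\big(\xi-\phi_a(\xi)\big)\qquad\text{for }\xi\in W(V_u).$$

A constant map induces $0$ on $W(V_u)$. So if we apply~\eqref{eq:factor} to the system $\mS_1$ from the proof of Theorem~\ref{thm:main}, the weights of the loops $\ell_y$, $y\in V_u$, appear only through their sum. This is a second proof of the probabilistic part of Theorem~\ref{thm:main}.

Now fix integers $0\leq r_u<|V_u|$ and let $r=\sum_ur_u$. The space $X=\bigotimes_u\Lambda^{r_u}W(V_u)$ is one of the summands in
\begin{equation}\label{eq:decomp}
\Lambda^r\mathbf W=\bigoplus_{\sum_u q_u=r}\ \bigotimes_{u\in U}\Lambda^{q_u}W(V_u).
\end{equation}
Let $B\in\End(X)$ be the corresponding diagonal block of $\Lambda^rM_\mS$.

\begin{lemma}\label{lem:trace}
Give weight $1$ to the vertical arcs, and let $E_u\in\mE_{r_u}(V_u)$ for $u\in U$. The total weight of the rooted forests $F$ of $H(\mS)$ with $F_u=E_u$ for all $u$ is
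$$\det L_G\cdot\tr\Big(B\circ\bigotimes_uN_{E_u}\Big).$$
\end{lemma}

\begin{proof}
Let $R_u$ be the set of roots of $E_u$. Let $\widetilde\mS$ be the system with base $G$, fibers $R_u$, and maps $\rho_{E_v}\circ\phi_a|_{R_u}$ for $a=(u,v)$. Contracting the forests $E_u$ shows that the required total weight is $Z_{D(\widetilde\mS)}=\det L_G\cdot\det M_{\widetilde\mS}$.

Let $P=\bigoplus_u\rho_{E_u}\in\End(\mathbf W)$. Its image $\bigoplus_uW(R_u)$ has dimension $r$, and $M_{\widetilde\mS}$ is the restriction of $PM_\mS$ to this image. Hence
$$\det M_{\widetilde\mS}=\tr\,\Lambda^r(PM_\mS)=\tr(\Lambda^rP\circ\Lambda^rM_\mS).$$
Since $\rho_{E_u}$ has rank $r_u$, the operator $\Lambda^rP$ vanishes on all the summands of~\eqref{eq:decomp} except $X$. On $X$ it acts as $\bigotimes_uN_{E_u}$.
\end{proof}

We also need two classical theorems.
\begin{itemize}
\item \emph{Skew Howe duality}~\cite[Section 4.1]{H}. The operators $\Lambda^r(L\otimes\Id)$, for $L\in\GL_n(\CC)$, span the space of endomorphisms of $\Lambda^r(\CC^n\otimes W)$ which commute with $\GL(W)$.
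\item \emph{The Hilbert--Mumford criterion}~\cite[Chapter 2]{MFK}. Let $\Delta$ be a vector in a finite-dimensional rational representation of $\GL(W)$. If all homogeneous invariant polynomials of positive degree vanish at $\Delta$, then there is an algebraic homomorphism $g:\CC^*\to\GL(W)$ such that $g(z)\cdot\Delta\to0$ as $z\to0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:stat}]
For a monomial $\mu$ in the variables $t_u$ and $w_a$, let $\Psi_\mu((Y_u)_u)$ be the coefficient of $\mu$ in $\det L_G\cdot\tr(B\circ\bigotimes_uY_u)$. This is a multilinear form in the operators $Y_u\in\End(\Lambda^{r_u}W(V_u))$. Put $I_u=\binom{|V_u|-1}{r_u}^{-1}\Id$. By Lemma~\ref{lem:trace}, for all nonempty sets $\mA_u\subseteq\mE_{r_u}(V_u)$,
\begin{equation}\label{eq:count}
\#\{F\text{ of weight }\mu:\ F_u\in\mA_u\text{ for all }u\}=\Psi_\mu\big((I_u+\Delta_{\mA_u})_u\big)\prod_u|\mA_u|.
\end{equation}
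Once the $r_u$ are fixed, prescribing the weight of $F$ is the same as prescribing its projection.

\smallskip\noindent(a) Divide~\eqref{eq:count} by the same identity for the balanced sets $\mE_{r_u}(V_u)$.

\smallskip\noindent(b) For $G\times K_p$ we have $\mathbf W=\CC^U\otimes W$ and $M_\mS=L_G\otimes\Id$. So $B$ commutes with $\GL(W)$, and $\Psi_\mu$ is invariant under simultaneous conjugation of its arguments by $\GL(W)$. If all its arguments but one are scalar, then by Schur's lemma $\Psi_\mu$ is a multiple of the trace of the remaining one. Since defects are traceless, \eqref{eq:count} shows that each $F_u$ is uniform in $\mE_{r_u}$. Hence a statistic is free if and only if
\begin{equation}\label{eq:free}
\Psi_\mu\big((I_u+\Delta_{\mA_u})_u\big)=\Psi_\mu\big((I_u)_u\big)
\end{equation}
for all $G$, $(r_u)$, $\mu$ and all classes $\mA_u\subseteq\mE_{r_u}$. (If no forest has weight $\mu$, both sides are $0$.)

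Every algebraic homomorphism $g:\CC^*\to\GL(W)$ has the form $g(z)f_i=z^{\lambda_i}f_i$ for some basis $(f_i)$ and integers $(\lambda_i)$. Conjugation by $g(z)$ multiplies the $(J,I)$ entry of a defect by $z^{\sum_{J}\lambda_j-\sum_{I}\lambda_i}$. So the condition in (b) says that, for some $g$, the conjugates of all the defects by $g(z)$ tend to $0$ as $z\to0$. If this holds, conjugating the arguments of $\Psi_\mu$ by $g(z)$ and letting $z\to0$ gives~\eqref{eq:free}.

Conversely, suppose that the statistic is free. Take $n\geq1$ and classes $\mA_u\subseteq\mE_{r_u}$ for $u\in[n]$, and let $G=K_n$. By independence, \eqref{eq:free} remains true if some of the $\mA_u$ are replaced by $\mE_{r_u}$, that is, if some of the defects are replaced by $0$. Inclusion-exclusion then gives $\Psi_\mu((\Delta_{\mA_u})_u)=0$ for all $\mu$. Therefore
$$\det L_G\cdot\tr\Big(B\circ\bigotimes_u\Delta_{\mA_u}\Big)=0$$
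identically in the weights. As the weights vary, $L_G$ takes every value in $\GL_n(\CC)$. Any endomorphism $C$ of $X$ commuting with $\GL(W)$ can be extended by zero on the other summands of~\eqref{eq:decomp}. So skew Howe duality shows that $\tr(C\circ\bigotimes_u\Delta_{\mA_u})=0$ for every such $C$. Since the trace pairing on $\End(X)$ is nondegenerate and invariant, every invariant multilinear form on $\prod_u\End(\Lambda^{r_u}W)$ is given by such a $C$. We conclude that every invariant multilinear form vanishes on every tuple of defects of classes, repetitions being allowed.

Let $\Delta=(\Delta_\mA)_\mA$, a vector in the direct sum of one copy of $\End(\Lambda^rW)$ for each $r$ and each class $\mA\subseteq\mE_r$. By polarization, the value at $\Delta$ of a homogeneous invariant polynomial of degree $n\geq1$ is a sum of values of invariant $n$-linear forms at tuples of defects. It is therefore $0$, and the Hilbert--Mumford criterion provides the required $g$.

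\smallskip\noindent(c) If all the classes are balanced, then the statistic is free by (b). Conversely, let the statistic be symmetric and free, and fix $r$. The common kernel of the defects of the classes in $\mE_r$ is stable under the symmetric group. By (b), it contains $f_I$ for any $r$-subset $I$ maximizing $\sum_{i\in I}\lambda_i$. By irreducibility it is the whole of $\Lambda^rW$, so these defects are all $0$.
\end{proof}

\section{Polarization approach for products with other graphs}\label{sec:fibers}
Let $K$ be a digraph on $[p]$ without loops or multiple arcs. The projection and the multispins of a rooted forest of $G\times K$ are defined as for $G\times K_p$, the spin of a vertical arc being its endpoint in $K$. We say that \emph{the multispins of $G\times K$ are independent} if they are so for a uniformly random rooted forest with any given projection.

\begin{thm}\label{thm:fibers}
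The following are equivalent.
\begin{enumerate}
\item[(i)] The multispins of $G\times K$ are independent for every digraph $G$.
\item[(ii)] The multispins of $K_2\times K$ are independent.
\item[(iii)] The arc set of $K$ is $\{(i,j)\in S\times J:i\neq j\}$ for some sets $S,J\subseteq[p]$ such that $J\subseteq S$ or $J\cap S=\emptyset$.
\end{enumerate}
\end{thm}

\begin{cor}
If $K$ is strongly connected, and in particular if $K$ is a connected undirected graph, then {\rm(i)} holds if and only if $K$ is complete.
\end{cor}

\begin{proof}
For $p\geq2$ every vertex has an incoming and an outgoing arc, so (iii) means $S=J=[p]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibers}]
Give weight $x_{u,j}$ to the vertical arcs at $u$ of spin $j$. The terms of $Z_{G\times K}$ coming from a given projection form the generating polynomial of the multispins. Independence means that this polynomial is a product over $u$ of polynomials in the variables $x_{u,1},\ldots,x_{u,p}$, up to a monomial in the other weights.

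Assume (iii), and let $s_u=\sum_{j\in J}x_{u,j}$. Each vertex of $K$ outside $S\cup J$ contributes a factor $Z_G(\bt)$ to $Z_{G\times K}$. If $\emptyset\neq J\subseteq S$, the remaining factor is $Z_G(\bt)Z_G(\bt+\bs)^{|S|-1}$, by Corollary~\ref{cor:GF} with $x_{u,j}=0$ for $j\notin J$. If $J\cap S=\emptyset$, no vertical arc lies on a cycle, and the remaining factor is $Z_G(\bt)^{|J|}Z_G(\bt+\bs)^{|S|}$. In both cases the generating polynomial for the projection $(\mm,\dd)$ is a multiple of $\prod_us_u^{d_u}$. This proves (i), and (i) clearly implies (ii).

Assume (ii). We may suppose that $K$ has an arc. Let $L(x)$ be the operator in~\eqref{eq:mtt} for $K$, with weight $x_j$ on the arcs of spin $j$ and weight $0$ on the vertices. Write
$$\det(t\,\Id+L(x))=\sum_kt^{p-k}h_k(x),$$
so that $h_k$ enumerates the rooted forests of $K$ with $k$ arcs. Let $d\geq1$ be the largest index with $h_d\neq0$.

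We first show that $h_d$ is a power of a linear form. Give weight $w$ to both arcs of $K_2$, and use the variables $x$ and $y$ for the vertical arcs in the two fibers. With $X=t_1\Id+L(x)$ and $Y=t_2\Id+L(y)$,
$$Z_{K_2\times K}=\det\begin{pmatrix}X+w\,\Id&-w\,\Id\\-w\,\Id&Y+w\,\Id\end{pmatrix}=\det\big(XY+w(X+Y)\big).$$
The coefficient of $w^p$ is $\det(X+Y)=\sum_k(t_1+t_2)^{p-k}h_k(x+y)$. In this polynomial, the part of the coefficient of $t_1^{p-d}t_2^0$ which is linear in $y$ is $\sum_jy_j\,\partial_jh_d(x)$. It counts the forests with $d-1$ vertical arcs and $p-d$ roots in the first fiber, and with one vertical arc and no root in the second. These are the forests with a certain projection, so by (ii) this nonzero polynomial factors as $g(x)\sum_jc_jy_j$, with $c_j\geq0$. The derivatives of $h_d$ thus vanish along the hyperplane $\sum_jc_jy_j=0$. After rescaling the $c_j$, we get $h_d=(\sum_jc_jx_j)^d$.

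Let $\Gamma_j$ be the set of origins of the arcs entering $j$. These arcs form a rooted forest $E_j$, so $|\Gamma_j|\leq d$. The coefficient of $x_j^d$ in $h_d$ is $1$ if $|\Gamma_j|=d$, and $0$ otherwise. Hence
$$h_d=\Big(\sum_{j\in J}x_j\Big)^d,\qquad\text{where }J=\{j:|\Gamma_j|=d\}\neq\emptyset.$$
Fix $j\in J$ and an arc $(i,l)$ with $l\neq j$. By the maximality of $d$, this arc cannot be added to $E_j$. So
\begin{equation}\label{eq:exchange}
\text{either }i\in\Gamma_j,\qquad\text{or }i=j\text{ and }l\in\Gamma_j.
\end{equation}
Remove from $E_j$ the arc $(i,j)$ in the first case and the arc $(l,j)$ in the second, and add $(i,l)$. The result is a rooted forest with $d$ arcs, so $x_l$ occurs in $h_d$ and $l\in J$. Thus all the arcs of $K$ end in $J$.

Suppose that no arc joins two vertices of $J$. Then~\eqref{eq:exchange} gives $\Gamma_l\subseteq\Gamma_j$ for all $j,l\in J$. The sets $\Gamma_j$, $j\in J$, are therefore all equal to one set $S$, which is disjoint from $J$.

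Suppose instead that $(j,l)$ is an arc with $j,l\in J$, and put $S=\Gamma_j\cup\{j\}$, a set of size $d+1$. By~\eqref{eq:exchange} we have $l\in\Gamma_j$, and $\Gamma_q\subseteq S$ for all $q\in J$. In particular $\Gamma_l=S\setminus\{l\}$. For any other $q\in J$, the set $\Gamma_q$ misses only one element of $S$, so it contains $j$ or $l$. Applying~\eqref{eq:exchange} to the arc $(j,q)$ and the vertex $j$, or to the arc $(l,q)$ and the vertex $l$, gives $q\in\Gamma_j\cup\Gamma_l\subseteq S$. Hence $J\subseteq S$ and $\Gamma_q=S\setminus\{q\}$ for all $q\in J$. In both cases (iii) holds.
\end{proof}

\section{Further remarks and questions}\label{sec:remarks}

\noindent\textbf{Unrooted spanning trees.}\\
Corollary~\ref{cor:code} encodes rooted forests. When the $p_i$ are prime, it can be adapted to unrooted spanning trees, or equivalently to spanning trees rooted at $(1,\ldots,1)$.

Let $p$ be prime, and let $T$ be a spanning tree of $G\times K_p$ rooted at $(v,1)$. Let $u$ be the first vertex of $G$ with $d_u\geq1$. Since $d_u<p$, exactly one cyclic shift of the layers makes the sum of the spins at $u$ divisible by $p$. Apply this shift, then apply $\Phi$ with base points in the first layer, and erase the first letter of $\omega_u$, which is determined by the others. This is a bijection onto the pairs made of a spanning tree rooted at $(v,1)$ whose vertical arcs all end in the first layer, and a word on $[p]$ with one letter fewer than there are vertical arcs. It preserves the projection.

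Do this for each factor of $K_{p_1}\times\cdots\times K_{p_n}$. Then write the letters of the $i$th word on the arcs of direction $i$, skipping the arc leaving the vertex $(1,\ldots,1,2,1,\ldots,1)$ with $2$ in position $i$. For the hypercube, this is a polynomial-time bijection between the spanning trees and the ways of choosing an element of $S\times[2]$ for each $S\subseteq[n]$ with $|S|\geq2$. It explains directly their number $\prod_{|S|\geq2}2|S|$. We note that for $p=2$ the induction in~\cite{B}, which is built from bijections, could be used in place of $\Phi$.

\medskip
\noindent\textbf{Line digraphs.}\\
Suppose that every vertex of $G$ has an incoming arc. Let $V_u$ be the set of arcs entering $u$, and let $\phi_a$ be constant with value $a$. Then $D(\mS)$ is the line digraph of $G$. Proposition~\ref{prop:reset} lets us redirect all the arcs to one point in each fiber, which leaves a copy of $G$ together with vertices having no incoming arc. Hence
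$$Z_{D(\mS)}=Z_G(\bt)\prod_{u\in U}\Big(t_u+\sum_{a\text{ leaving }u}w_a\Big)^{|V_u|-1}.$$
This is a weighted form of Knuth's formula for line digraphs (see~\cite{L}), for which Bidkhori and Kishore~\cite{BK} found a bijection. That formula and the independence of multispins are thus instances of the same statement.

\medskip
\noindent\textbf{Two questions.}\\
Our proof of Corollary~\ref{cor:shape} is algebraic. Is there a bijective one? Secondly, the encoding of unrooted trees above uses the primality of the $p_i$. Is there an equally direct encoding for all values of the $p_i$?

\begin{thebibliography}{99}

\bibitem{AGP} D.~Alberici, D.~Gabrielli and G.~Pallotta. The invariant measure of multiscale Markov chains via fast arborescence factorization. arXiv:2606.31596, 2026.

\bibitem{B} O.~Bernardi. On the spanning trees of the hypercube and other products of graphs. \emph{Electron. J. Combin.}, 19(4):P51, 2012.

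\bibitem{BC} P.~Biane and G.~Chapuy. Laplacian matrices and spanning trees of tree graphs. arXiv:1505.04806, 2015.

\bibitem{BK} H.~Bidkhori and S.~Kishore. Counting the spanning trees of a directed line graph. arXiv:0910.3442, 2009.

\bibitem{BV} P.~Boldi and S.~Vigna. Fibrations of graphs. \emph{Discrete Math.}, 243:21--66, 2002.

\bibitem{CK} S.~Chaiken and D.J. Kleitman. Matrix tree theorems. \emph{J. Combin. Theory Ser. A}, 24:377--381, 1978.

\bibitem{C+} S.~Chepuri, C.J. Dowd, A.~Hardt, G.~Michel, S.W. Zhang and V.~Zhang. Arborescences of covering graphs. \emph{Algebr. Comb.}, 5:319--346, 2022.

\bibitem{FH} W.~Fulton and J.~Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{H} R.~Howe. Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond. In \emph{The Schur Lectures (1992)}, Israel Math. Conf. Proc. 8, pages 1--182, 1995.

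\bibitem{JNWX} M.~Ju, J.~Ni, K.~Wang and Y.~Xiao. Coefficient positivity for arborescence ratios of covering digraphs. arXiv:2610.31980, 2026.

\bibitem{L} L.~Levine. Sandpile groups and spanning trees of directed line graphs. arXiv:0906.2809, 2009.

\bibitem{MR} J.L. Martin and V.~Reiner. Factorizations of some weighted spanning tree enumerators. \emph{J. Combin. Theory Ser. A}, 104(2):287--300, 2003.

\bibitem{MFK} D.~Mumford, J.~Fogarty and F.~Kirwan. \emph{Geometric Invariant Theory}. Springer, third edition, 1994.

\bibitem{P} H.~Pr\"ufer. Neuer Beweis eines Satzes \"uber Permutationen. \emph{Arch. Math. Phys.}, 27:142--144, 1918.

\bibitem{T} C.~Tuffley. Counting the spanning trees of the 3-cube using edge slides. arXiv:1109.6393, 2011.

\end{thebibliography}

\end{document}
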